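\documentclass{article}
\usepackage{url}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Minimal Rings Failing a Standard Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Bokut asked which identities hold in all associative algebras of dimension $n$. We determine the least degree of such an identity, for every $n$ and over every field. An algebra of dimension less than $m(m+1)/2$ satisfies the standard identity of degree $2m-1$, and that of degree $2m-2$ if it has unity. The theorem holds for algebras of finite length over any commutative ring. In particular, a minimal ring with unity failing the standard identity of degree $2m-2$ has order $2^{m(m+1)/2}$. We also prove a case of Petrov's conjecture on nilpotent algebras.
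\end{abstract}
\noindent keywords: standard identity, finite dimensional algebras, finite rings, minimal rings, nilpotent algebras

\section{Introduction and Overview}
In \cite{al}, Amitsur and Levitzki proved that the $n\times n$ matrices over a commutative ring satisfy the standard identity $s_{2n}$, where
\[
s_k(x_1,\dots,x_k)=\sum_{\sigma\in S_k}\sgn(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(k)},
\]
and that no identity of lower degree holds. In Problem 1.23 of the Dniester Notebook \cite{dniester}, Bokut asked for a description of the identities which hold in all $n$-dimensional associative algebras over a field. One such identity is $s_{n+1}$, because $s_{n+1}$ is alternating. Any description has to begin with the least degree in which an identity occurs, and the aim of this paper is to find that degree.

Write $t_m=m(m+1)/2$. For $n\geq1$ let
\[
m(n)=\left\lfloor\frac{1+\sqrt{8n+1}}{2}\right\rfloor,
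\]
which is the least $m$ with $n<t_m$. For algebras with unity the least degree is $2m(n)-2$. For arbitrary algebras it is the same, except when $n+1$ is a triangular number, in which case it is $2m(n)-1$ (Corollary \ref{cor_degree}). A standard identity attains the minimum in every case. The first values are as follows.
\[
\begin{array}{|l|c|c|c|c|c|c|c|c|}
\hline
n&1&2&3,4&5&6,7,8&9&10,\dots,13&14\\\hline
\textrm{algebras with unity}&2&2&4&4&6&6&8&8\\
\textrm{all algebras}&2&3&4&5&6&7&8&9\\\hline
\end{array}
\]
We do not give a basis of the identities, so that part of Bokut's problem remains open.

Earlier work on the problem concerns small dimensions or nilpotent algebras; we follow the accounts in \cite{petrov_a,petrov_b}. Pikhtilkov solved it for algebras with unity of dimension less than 18. Mal'tsev described the variety generated by the $n$-dimensional nilpotent algebras for $n\leq6$, and asked for the least degree of an identity of this variety in general. Guseva showed that it satisfies the standard identity of degree $\lfloor n/3\rfloor+2$. In \cite{petrov_1991}, Petrov conjectured that it satisfies $s_{m(n)}$. He has since studied nilpotent algebras $A$ for which some layer $A^N/A^{N+1}$ has very small dimension (see \cite{petrov_2016,petrov_2019,petrov_a}). In another direction, Birmajer \cite{birmajer} studied the subalgebras of $M_n(F)$ with no identity of degree less than $2n$. There the size of a faithful representation is fixed, whereas we fix only the dimension.

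The same question can be asked about the order of a finite ring. Eldridge showed in \cite{eldridge} that a ring with unity of cube-free order is commutative, so a minimal ring with unity failing $s_2$ has order 8. Our argument uses length in place of dimension and gives the minimal order for every $s_k$ (Corollary \ref{cor_order}). For $s_4$, $s_6$ and $s_8$ the orders are $2^6$, $2^{10}$ and $2^{15}$.

The proof filters the algebra $A$ by right ideals $p(a)A$, where $a$ is a generic element and $p$ is a polynomial. If $p$ has degree $\mu$ and $p(a)A$ has $g$ generators as a module over the polynomials in $a$, then $A$ satisfies $s_{2\mu+2g+1}$. This step uses the Amitsur--Levitzki theorem together with the exterior algebra method of Rosset \cite{rosset}. When $s_{2m-1}$ fails, $g$ is therefore at least $m-\mu$ at every stage, and the layers of the filtration add up to at least $m+(m-1)+\dots+1$.

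Section \ref{sect_prelim} collects the known facts we need, and the main theorem is proved in Section \ref{sect_main}. In Section \ref{sect_nil} we prove Petrov's conjecture in characteristic zero for algebras with $A^{m(n)+1}=0$. Section \ref{sect_examples} gives examples and some questions.

\section{Preliminaries}
\label{sect_prelim}
The letter $C$ denotes a commutative ring with unity and $F$ a field. Algebras are associative and need not have unity. The length of a $C$-module $M$ is $\ell_C(M)$. We write $T_m(F)$ for the algebra of upper triangular $m\times m$ matrices and $T_m^0(F)$ for its subalgebra of matrices with $(1,1)$ entry zero. Their dimensions are $t_m$ and $t_m-1$. By convention $s_0=1$. We begin with the usual staircase argument.

\begin{lemma}[see \cite{al}]
\label{lemma_stair}
The algebra $T_m(F)$ satisfies no nonzero identity of degree at most $2m-1$, and $T_m^0(F)$ satisfies none of degree at most $2m-2$.
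\end{lemma}
\begin{proof}
By linearization it is enough to consider multilinear identities. Take any number of consecutive terms of the list of $2m-1$ matrix units
\begin{equation}
\label{eq_stair}
e_{11},\ e_{12},\ e_{22},\ e_{23},\ \dots,\ e_{m-1,m},\ e_{mm}.
\end{equation}
Their product is nonzero in the given order and zero in any other. Substituting them in all possible ways shows that each coefficient of the identity is zero. For $T_m^0(F)$ omit $e_{11}$.
\end{proof}

\begin{lemma}
\label{lemma_al}
Let $B$ be a commutative ring with unity and $M$ a $B$-module generated by $g\geq1$ elements. Then $\operatorname{End}_B(M)$ satisfies $s_{2g}$.
\end{lemma}
\begin{proof}
Choose a surjection $B^g\to M$. The matrices preserving its kernel form a subring of $M_g(B)$ which maps onto $\operatorname{End}_B(M)$. By \cite{al}, $M_g(B)$ satisfies $s_{2g}$.
\end{proof}

Let $E$ be the exterior algebra of the free $C$-module with basis $\theta_1,\dots,\theta_k$, and let $E_0$ be its even part, a commutative ring. Given $x_1,\dots,x_k$ in a $C$-algebra $R$ with unity, put
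\[
X=\sum_{u=1}^k\theta_u\otimes x_u\in E\otimes_CR.
\]
The tensor product is the ordinary one, so $E$ and $R$ commute. For $U=\{u_1<\dots<u_j\}$ write $\theta_U=\theta_{u_1}\cdots\theta_{u_j}$ and $x_U=(x_{u_1},\dots,x_{u_j})$. Then
\begin{equation}
\label{eq_X}
X^j=\sum_{|U|=j}\theta_U\otimes s_j(x_U).
\end{equation}
In particular $X^2=\sum_{u<v}\theta_u\theta_v\otimes[x_u,x_v]$, and $X^k\neq0$ if and only if $s_k(x_1,\dots,x_k)\neq0$.

\begin{lemma}[see \cite{rosset}]
\label{lemma_rosset}
If $R=M_d(C)$ then the characteristic polynomial of $X^2\in M_d(E_0)$ is $z^d$.
\end{lemma}
\begin{proof}
By specialization we may take the entries of the $x_u$ to be indeterminates and $C$ the polynomial ring in them over $\mathbb{Z}$. Then $E$ is torsion-free. For $j\geq1$ the entries of $X$ and $X^{2j-1}$ are odd, so $\tr(XX^{2j-1})=-\tr(X^{2j-1}X)$ and $\tr(X^{2j})=0$. Newton's identities now show that all coefficients other than the leading one vanish.
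\end{proof}

\begin{lemma}
\label{lemma_flat}
Let $C$ be a local Artinian ring with maximal ideal $\m$ and residue field $F$. Let $D$ be either
\begin{enumerate}
\item[(i)] $C[y]/(f)$, where $f$ is monic and irreducible modulo $\m$, or
\item[(ii)] the localization of $C[\xi]=C[\xi_1,\dots,\xi_c]$ at the prime ideal $\m[\xi]$.
\end{enumerate}
Then $D$ is local Artinian with maximal ideal $\m D$. If $M$ is a $C$-module of finite length then $\ell_D(D\otimes_C M)=\ell_C(M)$ and $M\to D\otimes_C M$ is injective. In case (ii), $M[\xi]\to D\otimes_C M$ is injective as well.
\end{lemma}
\begin{proof}
The ring $D$ is Noetherian, $\m D$ is nilpotent and $D/\m D$ is a field. Both $D$ and $C[\xi]$ are flat over $C$, so a composition series reduces the remaining claims to the case $M=F$, where they are clear.
\end{proof}

\section{Minimal Rings Failing a Standard Identity}
\label{sect_main}
\begin{theorem}
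\label{theo_main}
Let $A$ be a $C$-algebra of finite length and let $m\geq2$.
\begin{enumerate}
\item If $A$ fails $s_{2m-1}$ then $\ell_C(A)\geq t_m$.
\item If $A$ fails $s_{2m-2}$ then $\ell_C(A)\geq t_m-1$.
\item If $A$ has unity and fails $s_{2m-2}$ then $\ell_C(A)\geq t_m$.
\end{enumerate}
Over every field, each of these bounds is attained.
\end{theorem}

We prove the theorem after three propositions. Fix $k$ and $x_1,\dots,x_k\in A$ with $s_k(x_1,\dots,x_k)\neq0$. We first simplify the base ring without increasing the length of $A$.

Replace $C$ by its quotient by the annihilator of $A$. Then $C$ embeds in a finite direct sum of copies of $A$, so it is Artinian and hence a product of local rings. The algebra $A$ decomposes accordingly and one of its factors fails $s_k$. So we may assume that $C$ is local Artinian, with maximal ideal $\m$ and residue field $F$. Let $R=C\oplus A$ be obtained by adjoining a unity. Its Jacobson radical $J$ is nilpotent and contains $\m R$. The finite dimensional algebra $R/\m R$ splits over some finite extension of $F$. After finitely many applications of Lemma \ref{lemma_flat}(i) we may therefore assume that
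\[
R/J\cong M_{d_0}(F)\times\dots\times M_{d_r}(F)
\]
as $C$-algebras. Let $\rho_i:R\to M_{d_i}(F)$ be the projections, numbered so that $\rho_0$ has kernel $\m\oplus A$. Then $d_0=1$. For $i\geq1$, $\rho_i(A)$ is a nonzero ideal of $M_{d_i}(F)$, so $\rho_i(A)=M_{d_i}(F)$.

Choose a list $y_1,\dots,y_c$ of generators of the $C$-module $A$ which begins with the $\binom k2$ commutators $[x_u,x_v]$, $u<v$. Zeros and repetitions are allowed. Let
\[
a=\xi_1y_1+\dots+\xi_cy_c\in A[\xi].
\]
Take $D$ as in Lemma \ref{lemma_flat}(ii), with residue field $K=F(\xi)$. Put $A_D=D\otimes_CA$ and $R_D=D\otimes_CR=D\oplus A_D$. We make $R_D$ a module over $B=D[z]$ by letting $z$ act as left multiplication by $a$. Right multiplication by an element of $R$ is then $B$-linear.

For each $i$, lift every $\rho_i(x_u)$ to a matrix $x_u^{(i)}\in M_{d_i}(C)$. Then lift every $\rho_i(y_\nu)$ to a matrix $y_\nu^{(i)}\in M_{d_i}(C)$, using $[x_u^{(i)},x_v^{(i)}]$ when $\nu$ is the position of $[x_u,x_v]$ in the list. For $i=0$ take all lifts to be zero. Define
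\[
\chi_i=\det\Big(zI-\sum_\nu\xi_\nu y_\nu^{(i)}\Big)\in C[\xi][z],\qquad \n_i=\m B+\chi_iB.
\]
Thus $\chi_i$ is monic of degree $d_i$ and $\chi_0=z$. Call a polynomial \textit{admissible} if it is a product of the $\chi_i$, repetitions and the empty product being allowed. This notation remains in force through the proof of Theorem \ref{theo_main}.

\begin{proposition}
\label{prop_gen}
Each $B/\n_i$ is a field of degree $d_i$ over $K$, and $\chi_i(0)$ is a unit of $D$ for $i\geq1$. Every $B$-submodule $M$ of $R_D$ can be generated by
\[
g(M)=\max_i\,\dim_{B/\n_i}M/\n_iM
\]
elements.
\end{proposition}
\begin{proof}
Clearly $B/\n_0=K$. Let $i\geq1$. The matrices $\rho_i(y_\nu)$ span $M_{d_i}(F)$, so the entries of $\sum_\nu\xi_\nu\rho_i(y_\nu)$ are linearly independent linear forms in $F[\xi]$. Its determinant is therefore nonzero, which shows that $\chi_i(0)$ is a unit. The entries of $zI-\sum_\nu\xi_\nu\rho_i(y_\nu)$ are linearly independent linear forms in $F[\xi,z]$. After a linear change of variables, the reduction of $\chi_i$ modulo $\m$ is thus the generic determinant, which is irreducible. It is monic in $z$, so by Gauss's lemma it is irreducible in $K[z]$. This proves the first sentence.

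By the Cayley--Hamilton theorem, $\chi_i(a)$ has image zero in $M_{d_i}(K)$. So $(\chi_0\cdots\chi_r)(a)$ lies in the nilpotent ideal $D\otimes_C J$. As $\m$ is also nilpotent, a power of $\n_0\cdots\n_r$ annihilates $M$. By the Chinese remainder theorem, $M$ is the direct sum of its primary components at the distinct ideals among the $\n_i$. By Nakayama's lemma each component has a list of $g(M)$ generators. Adding these lists term by term gives $g(M)$ generators of $M$.
\end{proof}

The next proposition converts a relation satisfied by the generic element into one satisfied by standard polynomials. Here $X\in E\otimes_CR$ is formed from our fixed $x_1,\dots,x_k$.

\begin{proposition}
\label{prop_spec}
Let $p$ be admissible of degree $\mu$ and let $w\in R$. If $p(a)w=0$ in $R_D$ then $X^{2\mu}(1\otimes w)=0$.
\end{proposition}
\begin{proof}
The coefficients of $p$ lie in $C[\xi]$, so by Lemma \ref{lemma_flat} we have $p(a)w=0$ already in $R[\xi]$. Define a $C$-algebra homomorphism $C[\xi]\to E_0$ by sending $\xi_\nu$ to $\theta_u\theta_v$ when $\nu$ is the position of $[x_u,x_v]$, and sending the remaining $\xi_\nu$ to $0$. The induced homomorphism $R[\xi]\to E_0\otimes_CR$ sends $a$ to $X^2$.

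By the choice of lifts, the matrix $\sum_\nu\xi_\nu y_\nu^{(i)}$ is sent to the square of $\sum_u\theta_u\otimes x_u^{(i)}$. Lemma \ref{lemma_rosset} shows that $\chi_i$ is sent to $z^{d_i}$. Hence $p$ is sent to $z^\mu$, and $p(a)w$ is sent to $X^{2\mu}(1\otimes w)$.
\end{proof}

\begin{proposition}
\label{prop_key}
If $p$ is admissible of degree $\mu$ then
\[
2\mu+2g\big(p(a)A_D\big)+1>k\qquad\textrm{and}\qquad 2\mu+2g\big(p(a)R_D\big)>k.
\]
\end{proposition}
\begin{proof}
Let $M$ be $p(a)A_D$ or $p(a)R_D$ and let $g=g(M)$. Then $M$ is both a $B$-submodule and a right ideal of $R_D$, so right multiplication by $x_u$ is a $B$-endomorphism of $M$. Reversing the order of multiplication changes $s_{2g}$ only by a sign. Proposition \ref{prop_gen} and Lemma \ref{lemma_al} therefore give
\[
M\,s_{2g}(x_U)=0\quad\textrm{whenever }|U|=2g.
\]
This also holds for $g=0$, since then $M=0$.

Suppose $M=p(a)A_D$. Then $p(a)x_us_{2g}(x_U)=0$ for all $u$ and $U$, so $X^{2\mu}(1\otimes x_us_{2g}(x_U))=0$ by Proposition \ref{prop_spec}. By \eqref{eq_X},
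\[
X^{2\mu+2g+1}=X^{2\mu}\,X\,X^{2g}=\sum_{u,U}X^{2\mu}\big(1\otimes x_us_{2g}(x_U)\big)(\theta_u\theta_U\otimes1)=0.
\]
Since $X^k\neq0$, the first inequality follows. If $M=p(a)R_D$ then $p(a)s_{2g}(x_U)=0$, and the same calculation without the factor $x_u$ gives $X^{2\mu+2g}=0$.
\end{proof}

It remains to build the filtration and add up its layers.

\begin{proof}[Proof of Theorem \ref{theo_main}]
For part 1 take $k=2m-1$ and $L=A_D$. For part 2 take $k=2m-2$ and $L=R_D$. In both cases Proposition \ref{prop_key} says that
\begin{equation}
\label{eq_key}
g\big(p(a)L\big)\geq m-\deg p\quad\textrm{for every admissible }p.
\end{equation}
We define admissible polynomials $p_0,p_1,\dots$, writing $\mu_j=\deg p_j$ and $M_j=p_j(a)L$. Let $p_0=1$. If $\mu_j<m$, choose an index $i(j)$ at which the maximum defining $g(M_j)$ is attained, and put $p_{j+1}=\chi_{i(j)}p_j$. Stop at the first $h$ with $\mu_h\geq m$. For $j<h$ we have
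\[
M_{j+1}=\chi_{i(j)}M_j\subseteq\n_{i(j)}M_j\subseteq M_j.
\]
Put $b_j=\ell_D(M_j/\n_{i(j)}M_j)$, so that $\ell_D(M_j/M_{j+1})\geq b_j$. By Proposition \ref{prop_gen} and \eqref{eq_key},
\[
b_j=d_{i(j)}\,g(M_j)\geq(\mu_{j+1}-\mu_j)(m-\mu_j).
\]
Each integer $\mu$ with $0\leq\mu<m$ lies in exactly one interval $[\mu_j,\mu_{j+1})$, and there $m-\mu\leq m-\mu_j$. Consequently
\begin{equation}
\label{eq_sum}
\sum_{j<h}b_j\geq\sum_{\mu=0}^{m-1}(m-\mu)=t_m.
\end{equation}
In part 1 this gives $\ell_C(A)=\ell_D(A_D)\geq t_m$.

In part 2 we must discount the adjoined unity. Let $\varepsilon:R_D\to D$ be the projection with kernel $A_D$, and put $A_j=M_j\cap A_D$. As $\varepsilon(a)=0$, we have $\varepsilon(M_j)=p_j(0)D$. By Proposition \ref{prop_gen} this is $D$ until the factor $\chi_0$ is used, and it is $0$ afterwards. So $\varepsilon(M_j)=\varepsilon(M_{j+1})$ for every $j<h$, with at most one exception. When equality holds, $M_j=A_j+M_{j+1}$ and
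\[
\ell_D(A_j/A_{j+1})=\ell_D(M_j/M_{j+1})\geq b_j.
\]
At the exceptional step, $i(j)=0$, $\varepsilon(M_j)=D$ and $\varepsilon(\n_0M_j)=\m D$. The image of $A_j$ in the $K$-space $M_j/\n_0M_j$ therefore has codimension 1. Since $A_{j+1}\subseteq\n_0M_j$, we get $\ell_D(A_j/A_{j+1})\geq b_j-1$. Now $A_0=A_D$, so \eqref{eq_sum} gives $\ell_C(A)\geq t_m-1$.

Part 3 follows from part 1, because
\[
s_{2m-1}(1,x_1,\dots,x_{2m-2})=s_{2m-2}(x_1,\dots,x_{2m-2}).
\]
By Lemma \ref{lemma_stair}, $T_m(F)$ attains the bounds in parts 1 and 3, and $T_m^0(F)$ attains the bound in part 2.
\end{proof}

\begin{corollary}
\label{cor_degree}
Let $F$ be any field, $n\geq1$ and $m=m(n)$. The least degree of a nonzero identity of all $n$-dimensional $F$-algebras with unity is $2m-2$. The least degree of a nonzero identity of all $n$-dimensional $F$-algebras is $2m-2$ if $n<t_m-1$, and is $2m-1$ if $n=t_m-1$. In each case the standard identity of that degree holds.
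\end{corollary}
\begin{proof}
We have $t_{m-1}\leq n<t_m$, so the standard identities hold by Theorem \ref{theo_main}. By Lemma \ref{lemma_stair}, the $n$-dimensional algebra $T_{m-1}(F)\times F^{\,n-t_{m-1}}$ has no identity of degree less than $2m-2$. If $n=t_m-1$ then $T_m^0(F)$ has dimension $n$ and no identity of degree less than $2m-1$.
\end{proof}

\begin{corollary}
\label{cor_order}
Let $m\geq2$ and let $p$ be a prime. Among rings of $p$-power order, the least order of a ring failing $s_{2m-1}$ is $p^{t_m}$, the least order of a ring failing $s_{2m-2}$ is $p^{t_m-1}$, and the least order of a ring with unity failing $s_{2m-2}$ is $p^{t_m}$. The least orders among all finite rings are obtained by setting $p=2$.
\end{corollary}
\begin{proof}
A ring of order $p^e$ is a $\mathbb{Z}$-algebra of length $e$, and every finite ring is a product of rings of prime power order. Apply Theorem \ref{theo_main}, using $T_m(\F_p)$ and $T_m^0(\F_p)$ for sharpness.
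\end{proof}

\section{Nilpotent Algebras}
\label{sect_nil}
Petrov's conjecture says that a nilpotent algebra of dimension less than $t_k$ satisfies $s_k$. Theorem \ref{theo_main} gives only $s_{2k-1}$, and we have not proved the conjecture in general. The following theorem establishes it in characteristic zero modulo $A^{k+1}$, and bounds each layer separately.

\begin{theorem}
\label{theo_nil}
Let $A$ be a finite dimensional nilpotent algebra over a field of characteristic zero. If $s_k(x_1,\dots,x_k)\notin A^{k+1}$ for some $x_1,\dots,x_k\in A$ then
\[
\dim A^N/A^{N+1}\geq k-N+1\quad\textrm{for }1\leq N\leq k.
\]
In particular, if $\dim A<t_k$ and $A^{k+1}=0$ then $A$ satisfies $s_k$.
\end{theorem}

A \textit{state} on a finite dimensional Hilbert space is a positive semidefinite operator $\tau$ of trace 1, and its entropy is $S(\tau)=-\tr(\tau\log\tau)$. Two facts are immediate from the eigenvalues. If the image of $\tau$ lies in a subspace $W$ then $S(\tau)\leq\log\dim W$, with equality only if $(\dim W)\tau$ is the orthogonal projection onto $W$. If $q\tau\leq I$ then $S(\tau)\geq\log q$, with equality only if $q\tau$ is a projection. We also use a theorem of Lieb and Ruskai \cite{lr}: for a state $\tau$ on $H_1\otimes H_2\otimes H_3$,
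\begin{equation}
\label{eq_lr}
S(\tau_1)+S(\tau_3)\leq S(\tau_{12})+S(\tau_{23}),
\end{equation}
where the subscripts list the factors which remain after taking a partial trace. The passage to a vector of least norm below is the method of Kempf and Ness \cite{kn}.

\begin{proof}[Proof of Theorem \ref{theo_nil}]
The algebra and the $x_u$ are defined over a finitely generated field, which embeds in $\CC$, so we may work over $\CC$. The case $N=k$ is clear. Fix $N<k$ and put $q=k-N$. Suppose that $\dim A^N/A^{N+1}\leq q$.

Choose a linear functional $\lambda$ on $A$ which vanishes on $A^{k+1}$ but not on $s_k(x_1,\dots,x_k)$. Let $H=\CC^k$ have orthonormal basis $v_1,\dots,v_k$, and let
\[
f=\sum_{u_1,\dots,u_k}\lambda(x_{u_1}\cdots x_{u_k})\,v_{u_1}\otimes\dots\otimes v_{u_k}\in H^{\otimes k}.
\]
Let $W\subseteq H^{\otimes N}$ consist of the tensors $\sum\varphi(x_{u_1}\cdots x_{u_N})\,v_{u_1}\otimes\dots\otimes v_{u_N}$, where $\varphi$ is a functional on $A^N$ vanishing on $A^{N+1}$. Fixing the indices outside $N$ consecutive positions of $f$ gives a tensor of this form. Thus
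\begin{equation}
\label{eq_W}
\dim W\leq q\quad\textrm{and}\quad f\in H^{\otimes i}\otimes W\otimes H^{\otimes(q-i)}\ \textrm{ for }0\leq i\leq q.
\end{equation}
The set of tensors satisfying \eqref{eq_W} for some $W$ is stable under $SL(H)$, and it is closed because Grassmannians are compact. The image of $f$ in $\Lambda^kH$ is nonzero and is constant on the closure of the $SL(H)$-orbit of $f$. So an element of least norm in this closure is nonzero. Replace $f$ by such an element, rescaled to have norm 1, and change $W$ so that \eqref{eq_W} still holds.

Let $\omega$ be the orthogonal projection onto $\CC f$, and let $\omega_i$ be the state it induces on the $i$th factor. For traceless Hermitian $Z$, the function $\|\exp(tZ)^{\otimes k}f\|^2$ has a minimum at $t=0$, so $\sum_i\tr(\omega_iZ)=0$. Hence $\sum_i\omega_i$ is a scalar, and taking traces gives
\begin{equation}
\label{eq_I}
\omega_1+\dots+\omega_k=I.
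\end{equation}
Let $\tau$ be the average, over $1\leq i\leq q$, of the states induced by $\omega$ on the factors $i,\dots,i+N$. Regard it as a state on $H\otimes H^{\otimes(N-1)}\otimes H$. By \eqref{eq_W}, $\tau_{12}$ and $\tau_{23}$ have image in $W$. By \eqref{eq_I}, both $q\tau_1=\omega_1+\dots+\omega_q$ and $q\tau_3=\omega_{N+1}+\dots+\omega_k$ are at most $I$. So \eqref{eq_lr} gives
\[
2\log q\leq S(\tau_1)+S(\tau_3)\leq S(\tau_{12})+S(\tau_{23})\leq2\log\dim W\leq2\log q.
\]
Equality holds throughout. Therefore $P=q\tau_1$ is a projection and $\tau_{12}=\tau_{23}$ as operators on $H^{\otimes N}$. Comparing the states they induce on the first factor,
\[
\omega_1+\dots+\omega_q=\omega_2+\dots+\omega_{q+1}.
\]
Then $\omega_{q+1}=\omega_1\leq P$, while $\omega_{q+1}\leq I-P$ by \eqref{eq_I}. This forces $\omega_{q+1}=0$, although its trace is 1. Hence $\dim A^N/A^{N+1}\geq q+1$. Summing over $N$ gives the last assertion.
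\end{proof}

\section{Examples of Minimal Rings Failing a Standard Identity}
\label{sect_examples}
We first list rings which attain our bounds. We then show that the standard identity can be the only multilinear identity of least degree, and that the hypothesis on length is needed.

\begin{example}
The ring $T_m(\F_2)$ is a minimal ring with unity failing $s_{2m-2}$, and $T_m^0(\F_2)$ is a minimal ring failing $s_{2m-2}$. For instance, $T_3(\F_2)$ has order 64 and
\[
s_4(e_{12},e_{22},e_{23},e_{33})=e_{13}\neq0,
\]
while every ring with unity of smaller order satisfies $s_4$. In the strictly upper triangular $(k+1)\times(k+1)$ matrices, $s_k(e_{12},e_{23},\dots,e_{k,k+1})=e_{1,k+1}$ and the $N$th layer has dimension $k-N+1$. So all the inequalities of Theorem \ref{theo_nil} are sharp at once.
\end{example}

\begin{example}
Let $m\geq2$, $n=t_m-1$ and $k=2m-2$. We show that a multilinear identity $\sum_\sigma c_\sigma x_{\sigma(1)}\cdots x_{\sigma(k)}$ of all $n$-dimensional $F$-algebras with unity is a scalar multiple of $s_k$.

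For $1\leq i<j\leq m$, the matrices in $T_m(F)$ with equal $(i,i)$ and $(j,j)$ entries form such an algebra. In \eqref{eq_stair}, replace $e_{ii}$ by $e_{ii}+e_{jj}$ and delete $e_{jj}$. Exactly two orderings of the resulting $k$ elements have nonzero product, and both products are $e_{1m}$. One is the given ordering. The other moves $e_{ii}+e_{jj}$ from position $2i-1$ to position $2j-2$. They differ by a cycle $\pi$ on the positions $2i-1,\dots,2j-2$, which is an odd permutation. Substituting these elements in all possible ways gives $c_{\sigma\pi}=-c_\sigma$ for every $\sigma$.

Taking $j=i+1$ gives the transpositions $(2i-1\ \ 2i)$. Conjugating by the 4-cycles obtained from $j=i+2$ gives the transpositions $(2i\ \ 2i+1)$. So the cycles $\pi$ generate $S_k$, and $c_\sigma=\sgn(\sigma)c_{\mathrm{id}}$.
\end{example}

\begin{example}
Length cannot be replaced by the number of module generators in Theorem \ref{theo_main}. The exterior algebra over $\mathbb{Q}$ on $\theta_1,\dots,\theta_k$ is generated by the $k+1$ elements $1,\theta_1,\dots,\theta_k$ as a module over its even part, which is central. However, $s_k(\theta_1,\dots,\theta_k)=k!\,\theta_1\cdots\theta_k\neq0$.
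\end{example}

Several questions are left open. We know the order of a minimal ring with unity failing $s_{2m-2}$, but we have not classified these rings. Is $T_m(\F_2)$ the only one? Does Theorem \ref{theo_nil} hold in positive characteristic, where entropy is not available? Finally, by Theorem \ref{theo_nil}, a counterexample to Petrov's conjecture in characteristic zero would have all values of $s_k$ in $A^{k+1}$. Can the filtration of Section \ref{sect_main} be refined to exclude this case?

\end{document}
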